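\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb{F}_p}

\title[On two problems of Brown, Erd\H{o}s and S\'os]{On the $(4r-7,4)$- and $(5r-11,5)$-problems of Brown, Erd\H{o}s and S\'os}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $f^{(r)}(n;s,k)$ for the largest size of an $n$-vertex $r$-uniform hypergraph in which any $k$ edges span more than $s$ vertices. Brown, Erd\H{o}s and S\'os proved a lower bound of order $n^{(rk-s)/(k-1)}$, which is tight when the exponent is an integer. Otherwise, the true exponent is rarely known. We find it for two further families of parameters, in every uniformity:
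$$f^{(r)}(n;4r-7,4)=n^{5/2-o(1)}\qquad\text{and}\qquad f^{(r)}(n;5r-11,5)=n^{3-o(1)}.$$
The classical bound gives the exponents $7/3$ and $11/4$. The second result confirms the lower bound in a conjecture of Alon and Shapira for five edges and exponent three.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$(s,k)$-configuration} is an $r$-uniform hypergraph, or $r$-graph, with $k$ edges and at most $s$ vertices. Let $f^{(r)}(n;s,k)$ be the largest number of edges in an $r$-graph on $n$ vertices with no such configuration. Brown, Erd\H{o}s and S\'os~\cite{BES} showed in 1973 that
\begin{equation}\label{eq:BES}
\Omega(n^{\tau})\le f^{(r)}(n;s,k)\le O(n^{\lceil\tau\rceil}),\qquad\text{where }\tau=\frac{rk-s}{k-1}.
\end{equation}
When $\tau<r$ is an integer, the problem is now well understood. Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP} found the leading constant for $k\in\{3,4\}$. Delcourt and Postle~\cite{DP} proved that it exists for $3$-graphs and every $k$, and Chao, Huang and Liu~\cite{CHL} determined it for all $r\ge4$.

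When $\tau$ is not an integer, even the exponent is usually unknown. The main prediction concerns the first value of $s$ after an integer case. For $t=2$ it goes back to Erd\H{o}s, Frankl and R\"odl~\cite{EFR}.

\begin{conj}[Alon and Shapira~\cite{AS}]\label{conj:AS}
For all $r>t\ge2$ and $k\ge3$,
$$n^{t-o(1)}\le f^{(r)}(n;k(r-t)+t+1,k)=o(n^t).$$
\end{conj}

Both bounds hold for $k=3$, by the $(6,3)$-theorem of Ruzsa and Szemer\'edi~\cite{RS} and its extensions~\cite{EFR,AS}. For $t=2$ and all $r$, the lower bound was proved by Ge and Shangguan~\cite{GS} for $k\in\{4,5,7,8\}$ and by Kong, Shangguan and Wang~\cite{KSW} for $k=6$. The latter paper also treats $k\le11$ when $r=3$. For $t\ge3$, $k\ge4$ and general $r$, the best lower bound in the literature appears to be \eqref{eq:BES}, with a logarithmic improvement by Shangguan and Tamo~\cite{ST}.

We go beyond the quadratic range, starting with four edges. The integer cases $\tau=2$ and $\tau=3$ of~\cite{GJKKLP} are $s=4r-6$ and $s=4r-9$. For $s=4r-7$, the bound \eqref{eq:BES} gives $\Omega(n^{7/3})$. Our first result determines the exponent.

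\begin{theorem}\label{thm:four}
For every $r\ge3$,
$$n^{5/2}e^{-O(\sqrt{\log n})}\le f^{(r)}(n;4r-7,4)=O(n^{5/2}).$$
\end{theorem}

Our second result is the lower bound of Conjecture~\ref{conj:AS} for $(t,k)=(3,5)$. Here \eqref{eq:BES} gives $\Omega(n^{11/4})$.

\begin{theorem}\label{thm:five}
For every $r\ge4$,
$$n^{3}e^{-O(\sqrt{\log n})}\le f^{(r)}(n;5r-11,5)=O(n^{3}).$$
\end{theorem}

These results fall well short of a general solution. They say nothing about the upper bound in Conjecture~\ref{conj:AS}, which includes the $(7,4)$-problem. Section~\ref{sec:remarks} explains why the constructions do not extend to larger exponents.

\subsection*{Notation and terminology.}
Throughout, $r\ge3$ is fixed, $p$ is a sufficiently large prime, and implicit constants depend only on $r$. We write $[r]=\{1,\dots,r\}$. A subset of $\F$ is \emph{progression-free} if it contains no $x-\delta,x,x+\delta$ with $\delta\ne0$. We call $Y\subseteq X$ a \emph{large} subset of $X$ if $|Y|\ge|X|e^{-O(\sqrt{\log p})}$. A large subset of a large subset is large.

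\subsection*{Overview of the proof and plan of the paper.}
As in~\cite{EFR,AS}, our edges are words of a linear code, thinned out by means of Behrend's progression-free sets. For Theorem~\ref{thm:four} we also place one coefficient of the word on a parabola, the Sidon set of Erd\H{o}s and Tur\'an~\cite{ET}. The idea of combining a parabola with Behrend's construction is due to Ruzsa~\cite{Ruzsa}, and related algebraic constructions for the exponent $3/2$ appear in~\cite{LV,TV}.

After a first thinning, we record how a set of words overlaps in a weighted graph, its \emph{skeleton}. The skeleton of a forbidden configuration turns out to be $C_4$ for four edges and $K_{2,3}$ for five. We exclude $K_{2,3}$ by a geometric argument. For $C_4$, the parabola gives a quadratic equation which leaves only boundedly many patterns up to translation and scaling. The coefficients of these patterns are arbitrary elements of $\F$, so Behrend's construction does not apply to them directly. However, each pattern contains three non-collinear points, and a suitable linear form maps these to an ordinary three-term progression.

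Section~\ref{sec:prelim} collects the tools. The lower bounds are proved in Section~\ref{sec:LB}, and the standard upper bounds in Section~\ref{sec:UB}.

\section{Preliminaries}\label{sec:prelim}

\begin{theorem}[Behrend~\cite{Behrend}]\label{thm:Behrend}
There is an absolute constant $C$ such that, for every large prime $p$, some progression-free subset of $\F$ has size at least $pe^{-C\sqrt{\log p}}$.
\end{theorem}

\begin{lemma}\label{lem:thin}
Let $X$ be a finite set and let $\varphi_1,\dots,\varphi_m\colon X\to\F$ be maps, where $m=O(1)$. Then there is a large $Y\subseteq X$ such that every $\varphi_j(Y)$ is progression-free.
\end{lemma}

\begin{proof}
Let $B$ be the set from Theorem~\ref{thm:Behrend}, and choose $s_1,\dots,s_m\in\F$ independently and uniformly. The set of $x\in X$ with $\varphi_j(x)\in B+s_j$ for all $j$ has expected size $(|B|/p)^m|X|$.
\end{proof}

Given $\beta_1,\dots,\beta_r\in\F$, define linear forms on $\F^3$ by
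$$\ell_i(x,y,z)=x+iy+\beta_iz\qquad(i\in[r]).$$
For each pair $P\subseteq[r]$, there is a unique vector $v_P$ with last coordinate $1$ such that $\ell_i(v_P)=0$ for both $i\in P$. We call the vectors $v_P$ \emph{special}.

\begin{lemma}\label{lem:generic}
One can choose $\beta_1,\dots,\beta_r$ so that the following hold.
\begin{enumerate}
\item[(G1)] Any three of the forms $\ell_i$ are linearly independent.
\item[(G2)] If $\ell_i(v_P)=\ell_i(v_{P'})\ne0$, then $P=P'$.
\item[(G3)] If $P,P',P''$ are distinct and $v_P,v_{P'},v_{P''}$ are linearly dependent, then $P\cap P'\cap P''\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to deduce the conditions from the non-vanishing of $O(1)$ non-zero polynomials of bounded degree in $\beta_1,\dots,\beta_r$. For $P=\{j,k\}$,
$$\ell_i(v_P)=\beta_i-\frac{i-k}{j-k}\beta_j-\frac{i-j}{k-j}\beta_k.$$
If $i\notin P$, this polynomial involves exactly the variables indexed by $P\cup\{i\}$. So it is non-zero, and for fixed $i$ different pairs $P$ give different polynomials. This deals with (G1) and (G2).

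For (G3), let $P,P',P''$ be distinct pairs with no common element. If they are the three pairs of a $3$-set, their vectors are independent by (G1). Otherwise some index $j$ lies in exactly one pair, say $P=\{i,j\}$. Start with any choice satisfying (G1). Then $v_{P'}$ and $v_{P''}$ span a plane, and this plane is not $\ker\ell_i$ because $i\notin P'\cap P''$. Now vary $\beta_j$. The plane stays fixed, while $v_P$ runs through all vectors of $\ker\ell_i$ with last coordinate~$1$. These vectors span $\ker\ell_i$. Hence $\det(v_P,v_{P'},v_{P''})$ is a non-zero polynomial of degree at most three.
\end{proof}

We fix such a choice from now on. Note that by (G1), different pairs give different special vectors, and different special vectors are not parallel.

\section{Lower bounds}\label{sec:LB}

Both constructions have the following form. Let $h\in\{1,2\}$, and call the elements of $(\F^3)^h$ \emph{words}. A linear form on $\F^3$ is applied to a word componentwise, giving an element of $\F^h$. For words $a,b$, put
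$$I(a,b)=\{i\in[r]:\ell_i(a)=\ell_i(b)\}.$$
By (G1), we have $|I(a,b)|\le2$ whenever $a\ne b$.

A set $Y$ of words defines an $r$-graph $G(Y)$ on the vertex set $[r]\times\F^h$, with one edge $\{(i,\ell_i(a)):i\in[r]\}$ for each $a\in Y$. These edges are distinct. The edges corresponding to a set $S\subseteq Y$ span exactly $r|S|-\sigma(S)$ vertices, where
$$\sigma(S)=\sum_{i=1}^r\big(|S|-|\ell_i(S)|\big)$$
is the \emph{overlap} of $S$. For Theorem~\ref{thm:four} we therefore need any four words to have overlap at most $6$. For Theorem~\ref{thm:five} we need any five words to have overlap at most $10$.

Let $\mathcal Q$ consist of the forms $\ell_1,\dots,\ell_r$ and, for each plane spanned by two special vectors, one linear form with that plane as its kernel. The next lemma is a version of the argument of Ruzsa and Szemer\'edi~\cite{RS}.

\begin{lemma}\label{lem:T}
Every set $X$ of words has a large subset $Y$ with the following property.
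\begin{enumerate}
\item[(T)] If $a,b,c\in Y$ and $q\in\mathcal Q$ satisfy $q(a)=q(b)\ne q(c)$, then $|I(a,c)\cup I(b,c)|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $q\in\mathcal Q$ and disjoint sets $J,J'\subseteq[r]$ with $|J|+|J'|=3$. By (G1), we can write $q=A+B$, where $A$ lies in the span of $\{\ell_i:i\in J\}$ and $B$ lies in the span of $\{\ell_i:i\in J'\}$. Apply Lemma~\ref{lem:thin} to the $h$ components of $A-B$, for all choices of $q,J,J'$. This gives $Y$.

Suppose that $a,b,c,q$ violate (T). Then we can choose $J\subseteq I(b,c)$ and $J'\subseteq I(a,c)$ as above, so that $A(b)=A(c)$ and $B(a)=B(c)$. Put $\delta=q(a)-q(c)=q(b)-q(c)$. Then $\delta=A(a)-A(c)=B(b)-B(c)$, and hence
$$(A-B)(a)=(A-B)(c)+\delta,\qquad(A-B)(b)=(A-B)(c)-\delta.$$
Some component of $\delta$ is non-zero, contrary to the choice of $Y$.
\end{proof}

Let $S$ be a set of words. For each $i$, the values of $\ell_i$ partition $S$ into \emph{classes}. Classes arising from different indices $i$ are counted separately. A \emph{skeleton} of $S$ is an edge-minimal graph $H$ on $S$ in which every class induces a connected subgraph.

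Give each edge $ab$ of $H$ the weight $|I(a,b)|$. By minimality the weight is $1$ or $2$, and we call the edge \emph{light} or \emph{heavy} accordingly. The total weight is $\omega(H)=\sum_Ke(H[K])$, where $K$ runs over the classes. Since $\sigma(S)=\sum_K(|K|-1)$, we obtain
\begin{equation}\label{eq:weight}
\sigma(S)=\omega(H)-\sum_K\big(e(H[K])-|K|+1\big).
\end{equation}
Each term of the last sum is non-negative, and is positive if $H[K]$ contains a cycle.

\begin{lemma}\label{lem:skeleton}
Suppose that $Y$ satisfies \textup{(T)}, and let $H$ be a skeleton of $S\subseteq Y$.
\begin{enumerate}
\item[(i)] If $|S|=4$ and $\sigma(S)\ge7$, then $H$ is a $4$-cycle with at most one light edge.
\item[(ii)] If $|S|=5$ and $\sigma(S)\ge11$, then $H$ is a copy of $K_{2,3}$ with at most one light edge.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that every edge in a triangle $abc$ of $H$ is light. Some class contains $a$ and $b$ but not $c$, since otherwise we could delete $ab$. So (T) gives $|I(a,c)\cup I(b,c)|\le2$. The same minimality argument, applied to $ac$ and $bc$, shows that neither of $I(a,c)$ and $I(b,c)$ contains the other. Both sets therefore have size one, and by symmetry so does $I(a,b)$.

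Consequently, a vertex outside a triangle sends total weight at most $3$ to it, with equality only if it is adjacent to all three vertices. Suppose that $H$ contains a triangle. If $|S|=4$, then $\omega(H)\le6$. If $|S|=5$, then $\omega(H)\le3+3+3+2$. Equality would require $H$ to be complete and to have a heavy edge, which is impossible. So $\omega(H)\le10$.

By \eqref{eq:weight}, $H$ is thus triangle-free in both cases. It has at least four edges in (i) and at least six in (ii). The equality case of Mantel's theorem identifies $H$, and the bound on $\omega(H)$ allows at most one light edge.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:five}]
Take $h=1$, and let $Y$ be a large subset of $\F^3$ satisfying (T). We show that any five words of $Y$ have overlap at most $10$. This suffices: by Bertrand's postulate we can take $n/(2r)\le p\le n/r$, and then $G(Y)$ has at most $n$ vertices and $n^3e^{-O(\sqrt{\log n})}$ edges.

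Suppose that $S\subseteq Y$ has five words and overlap at least $11$. By Lemma~\ref{lem:skeleton}, its skeleton $H$ is complete bipartite with parts $\{a,b\}$ and $\{c_1,c_2,c_3\}$, where every edge except possibly $bc_3$ is heavy. The ends of a heavy edge differ by a non-zero multiple of a special vector.

\smallskip\noindent\textbf{Step 1: The five words are coplanar.}
If $a,b,c_1,c_2$ were collinear, both indices in $I(a,c_1)$ would give a class containing a $4$-cycle. Then \eqref{eq:weight} would give $\sigma(S)\le12-2$. So we may assume that $a,b,c_1$ span an affine plane $\Pi$. In particular,
\begin{equation}\label{eq:three}
|I(a,c_1)\cup I(b,c_1)|\ge3,
\end{equation}
and $\Pi$ is a level set of some $q\in\mathcal Q$.

Suppose that $c_j\notin\Pi$ for some $j\in\{2,3\}$. Then (T) gives $|I(a,c_j)\cup I(b,c_j)|\le2$. Since $ac_j$ is heavy and $I(b,c_j)\neq\emptyset$, some $\ell_i$ is constant on $\{a,b,c_j\}$. By (T) and \eqref{eq:three}, it takes the same value at $c_1$. Thus $\Pi$ is a level set of $\ell_i$ and contains $c_j$, a contradiction. Hence $S\subseteq\Pi$.

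\smallskip\noindent\textbf{Step 2: The planar case.}
No $\ell_i$ is constant on $\Pi$. Otherwise $S$ would be a class inducing six edges, and \eqref{eq:weight} would again give $\sigma(S)\le12-2$. By (G3), exactly two special vectors $v,v'$ are therefore parallel to $\Pi$. We may write
$$c_1=a+\lambda v,\qquad b=a+\lambda v+\lambda'v',\qquad\lambda,\lambda'\ne0.$$
Both edges at $c_2$ are heavy and $c_2\ne c_1$, so $c_2=a+\lambda'v'$. As $ac_3$ is heavy, $c_3-a$ is parallel to $v$ or $v'$. By the symmetry between $c_1$ and $c_2$, assume it is parallel to $v$.

Take $i\in I(a,c_1)$. Since $\ell_i$ is not constant on $\Pi$, we have $\ell_i(c_1)=\ell_i(c_3)\ne\ell_i(b)$. By (T), it follows that $|I(b,c_1)\cup I(b,c_3)|\le2$. Since $bc_1$ is heavy, some $\ell_j$ is constant on $\{b,c_1,c_3\}$. These three points span $\Pi$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:four}]
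Take $h=2$ and
$$X=\big\{\big((x,y,g),(x',y',g^2)\big):x,y,x',y',g\in\F\big\}.$$
We call $g$ the \emph{parameter} of the word. We shall find a large $Y\subseteq X$ in which any four words have overlap at most $6$. As $|X|=p^5$ and $G(Y)$ has $rp^2$ vertices, the bound then follows by taking a prime $p$ between $\frac12\sqrt{n/r}$ and $\sqrt{n/r}$.

If $w,\tilde w\in X$ have parameters $g,\tilde g$, and $I(w,\tilde w)$ contains a pair $P$, then
\begin{equation}\label{eq:step}
\tilde w-w=\big((\tilde g-g)v_P,\ (\tilde g^2-g^2)v_P\big).
\end{equation}
In particular,
\begin{equation}\label{eq:distinct}
\text{distinct words $w,\tilde w\in X$ with $|I(w,\tilde w)|=2$ have distinct parameters.}
\end{equation}

\smallskip\noindent\textbf{Step 1: A pair of equations.}
For non-zero $\gamma\in\F^3$, consider the system
\begin{equation}\label{eq:system}
\gamma_1d_1+\gamma_2d_2+\gamma_3d_3=0,\qquad\gamma_1d_1^2+\gamma_2d_2^2+\gamma_3d_3^2=0.
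\end{equation}
Call $\gamma$ \emph{degenerate} if it has exactly one non-zero entry, or exactly two non-zero entries whose sum is zero. We claim that otherwise the non-zero solutions of \eqref{eq:system} lie on at most two lines through the origin.

It is enough to check that the quadratic form does not vanish on the whole plane defined by the linear equation. If all $\gamma_j$ are non-zero, the form is non-singular, and a non-singular ternary form does not vanish on a plane. If, say, $\gamma_3=0$, then $(\gamma_2,-\gamma_1,0)$ lies in the plane and gives the value $\gamma_1\gamma_2(\gamma_1+\gamma_2)\ne0$. This proves the claim.

\smallskip\noindent\textbf{Step 2: Choosing $Y$.}
For each $i\in[r]$ and each triple $(v_1,v_2,v_3)$ of special vectors, put
\begin{equation}\label{eq:gamma}
c_j=\ell_i(v_j),\qquad\gamma=(c_1-c_2,\ c_2-c_3,\ c_3).
\end{equation}
If $\gamma$ is non-zero and not degenerate, pick a generator $d^*$ of each line of solutions of \eqref{eq:system}, and set $d_0^*=0$. For each such $d^*$ and each $j\in\{1,2\}$, consider the vectors
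\begin{equation}\label{eq:ab}
a=(d^*_{j-1}-d^*_j)\,v_j,\qquad b=(d^*_{j+1}-d^*_j)\,v_{j+1}.
\end{equation}
If they are linearly independent, fix a linear form $\varphi$ on $\F^3$ with $\varphi(a)=-1$ and $\varphi(b)=1$.

This produces $O(1)$ forms, which we apply to the first component of a word. By Lemmas~\ref{lem:thin} and~\ref{lem:T}, there is a large $Y\subseteq X$ which satisfies (T) and whose image under each of these maps is progression-free.

\smallskip\noindent\textbf{Step 3: A configuration gives a solution.}
Suppose that four words of $Y$ have overlap at least $7$. By Lemma~\ref{lem:skeleton}, their skeleton is a cycle $w_0w_1w_2w_3$ in which $w_{j-1}w_j$ is heavy for $j=1,2,3$. Let $v_j$ be the special vector of the pair $I(w_{j-1},w_j)$. Let $g_j$ be the parameter of $w_j$, and put $d_j=g_j-g_0$.

There is an $i\in I(w_0,w_3)$ such that $\ell_i$ is not constant on the four words. Indeed, otherwise each index of $I(w_0,w_3)$ gives a class containing the cycle, and \eqref{eq:weight} bounds the overlap by $6$. Fix such an $i$ and define $c_j$ and $\gamma$ by \eqref{eq:gamma}. By \eqref{eq:step}, the $c_j$ are not all zero, so $\gamma\ne0$. The equation $\ell_i(w_3)=\ell_i(w_0)$ reads
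$$\sum_{j=1}^3c_j(g_j-g_{j-1})=0,\qquad\sum_{j=1}^3c_j(g_j^2-g_{j-1}^2)=0.$$
Substitute $g_j=g_0+d_j$ and subtract $2g_0$ times the first equation from the second. This shows that $d=(d_1,d_2,d_3)$ solves \eqref{eq:system}.

\smallskip\noindent\textbf{Step 4: The vector $\gamma$ is not degenerate.}
Suppose that it is. Up to a non-zero scalar there are six possibilities. The table shows what the linear equation in \eqref{eq:system} and the definition \eqref{eq:gamma} imply in each case.
$$
\begin{array}{c|c|c}
\gamma&\text{from \eqref{eq:system}}&\text{from \eqref{eq:gamma}}\\\hline
(1,0,0)&g_0=g_1&\\
(1,-1,0)&g_1=g_2&\\
(0,1,-1)&g_2=g_3&\\
(0,1,0)&g_0=g_2&c_1=c_2\ne0\\
(1,0,-1)&g_1=g_3&c_2=c_3\ne0\\
(0,0,1)&g_0=g_3&c_1=c_2=c_3\ne0
\end{array}
$$
The first three rows contradict \eqref{eq:distinct} directly. In the last three, (G2) gives $v_1=v_2$, $v_2=v_3$ and $v_1=v_2=v_3$, respectively. In each of these cases the two words with equal parameters agree on a pair of indices, which again contradicts \eqref{eq:distinct}.

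\smallskip\noindent\textbf{Step 5: Finding a progression.}
By \eqref{eq:distinct}, we have $d_j\ne d_{j-1}$ for $j=1,2,3$. Hence $d=\lambda d^*$ for some $\lambda\ne0$ and one of the generators $d^*$ chosen in Step~2. The vectors $v_1,v_2,v_3$ are not all equal, since otherwise $\gamma=(0,0,c_3)$ would be degenerate. Choose $j\in\{1,2\}$ with $v_j\ne v_{j+1}$. The vectors $a,b$ in \eqref{eq:ab} are then linearly independent, so Step~2 assigned a form $\varphi$ to them.

Write $u_0,\dots,u_3$ for the first components of $w_0,\dots,w_3$. By \eqref{eq:step},
$$u_{j-1}=u_j+\lambda a,\qquad u_{j+1}=u_j+\lambda b.$$
Thus $\varphi$ takes the values $\varphi(u_j)-\lambda$, $\varphi(u_j)$ and $\varphi(u_j)+\lambda$ on $u_{j-1},u_j,u_{j+1}$. This contradicts the choice of $Y$.
\end{proof}

\section{Upper bounds}\label{sec:UB}

Both upper bounds are standard, and we include them for completeness.

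Five edges through a common triple span at most $5r-12$ vertices. So in an $r$-graph with no $(5r-11,5)$-configuration, each triple lies in at most four edges. The number of edges is then at most $4\binom n3/\binom r3$, which completes the proof of Theorem~\ref{thm:five}.

Now let $G$ be an $n$-vertex $r$-graph with no $(4r-7,4)$-configuration. Four edges through a common triple span at most $4r-9$ vertices, so each triple lies in at most three edges. At the cost of a factor $r!/r^r$ in the number of edges, we may assume that $G$ is $r$-partite, with parts $V_1,\dots,V_r$.

For $x\in V_1$, let $L_x$ be the bipartite graph of pairs $(y,z)\in V_2\times V_3$ such that $\{x,y,z\}$ lies in an edge of $G$. A $4$-cycle in $L_x$ would give four distinct edges of $G$ on at most $5+4(r-3)=4r-7$ vertices. Hence $L_x$ has no $4$-cycle, and so it has $O(n^{3/2})$ edges~\cite{KST}. Therefore $|G|\le3\sum_{x\in V_1}e(L_x)=O(n^{5/2})$. This completes the proof of Theorem~\ref{thm:four}.

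\section{Concluding remarks}\label{sec:remarks}

Between the integer cases $s=4r-9$ and $s=4r-6$ for four edges, the exponent now remains to be found only for $s=4r-8$. The obstacle for our method is a parallelogram. In a linear code of dimension $t$ and length $r\ge2t-2$, there are parallelograms whose sides each vanish on $t-1$ coordinates and whose overlap is $4t-4$. By the Cauchy--Schwarz inequality, passing to a large subset cannot remove them all. For $t=3$ their overlap is $8$, which is forbidden when $s=4r-8$.

A parabola in one coefficient removes these parallelograms, but leaves those with overlap $4t-6$. This is below the forbidden value $3t-2$ only if $t\le3$, which is why Theorem~\ref{thm:four} stops at the exponent $5/2$. The argument of Section~\ref{sec:UB} still gives the upper bound in the following question.

\begin{problem}
Is $f^{(r)}(n;4(r-t)+t+2,4)=n^{t-1/2-o(1)}$ for all $r\ge t\ge4$?
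\end{problem}

We also do not know whether a factor tending to zero is needed in Theorem~\ref{thm:four}, that is, whether $f^{(r)}(n;4r-7,4)=o(n^{5/2})$ for large $r$.

\end{document}
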